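# Strongly equivalent linear orders and trees of power $\aleph_1$ are isomorphic under PFA

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how long an Ehrenfeucht–Fraïssé game must be to decide isomorphism of linear orders and trees of power $\aleph_1$. Under CH no countable length is enough for linear orders. We prove that under the proper forcing axiom the length $\omega^2+1$ is enough, for all linear orders and all trees. Hence the strong nonstructure theorem of Hyttinen and Tuuri for unstable theories cannot be proved in ZFC at $\aleph_1$, even for games of this one length.

## 1. Introduction

In [HT] Hyttinen and Tuuri showed that if $\lambda^{<\lambda}=\lambda>\omega$, then every countable unstable theory has nonisomorphic models of power $\lambda$ which are as equivalent as one can ask. For $\lambda=\aleph_1$ the assumption is CH. The theorem then gives, for every $\alpha<\omega_1$, two nonisomorphic models of power $\aleph_1$ on which $\exists$ wins the Ehrenfeucht–Fraïssé game of length $\alpha$.

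In [HS] Hyttinen and Shelah found a limit to such results for trees of bounded height. At $\aleph_1$ they consider trees of height $\omega+1$, with unique limits and at most $\aleph_1$ immediate successors at each node. For these the game of length $\omega^2+1$, with countable sets as moves, decides isomorphism. The game of length $\omega^2$ does not, by a pair of trees of power at most $2^\omega$. The isomorphism is built level by level, and each level uses up $\omega$ moves. So the method says nothing about trees of unbounded height or about linear orders.

Later work has tried to remove the cardinal arithmetic from [HT]. Väänänen asked whether ZFC alone gives nonisomorphic models of power $\aleph_1$ which are equivalent in long games, even for a length like $\omega^2$ (see [Sh1]). Shelah constructed such models in [Sh2], for all countable lengths at once. These models are made for the purpose. In [Sh3] he set the aim of getting such pairs for every theory in a class which contains all unstable theories, in all or at least many cardinals.

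In the other direction, Hyttinen, Shelah and Tuuri [HST] showed it consistent that every linear order of power $\aleph_1$ is characterized by the game along some tree of power $\aleph_1$. This leaves open whether any countable ordinal can serve. We show that a single one serves for all linear orders and all trees.

**1.1 Theorem.** (PFA) *Let $M$ and $M'$ be of power $\aleph_1$. Assume that both are linear orders or both are trees, possibly with unary predicates. Then*
$$M\equiv_{\omega^2+1}M'\iff M\cong M'.$$

Here $\forall$ plays only one element at a time, and there is no restriction on the height or the shape of the trees. The theorem holds also for a wider class of binary structures, which includes ultrametric spaces (Theorem 4.1).

So under PFA the structure theorem of [HS] extends, with the same length of game, to the canonical unstable class. For dense linear orders of power $\aleph_1$, the conclusion of [HT] is independent of ZFC. In particular $\aleph_1$ must be excluded from the aim of [Sh3], and the examples of [Sh2] cannot be found in ZFC among linear orders or trees.

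In Chapter 3 we show in ZFC that no length below $\omega^2$ is enough. Chapter 4 contains the proof of Theorem 1.1. Since $2^\omega>\aleph_1$, a winning strategy of $\exists$ can be made to commit itself, early in the play, to the image of a cut which has not yet been reached. We organize finitely many such commitments into a proper forcing which adds an isomorphism.

The perfect set argument behind the commitments is the familiar one from cut-and-choose games. Models as side conditions are due to Todorčević [To]. The classification of Aronszajn trees on a cub set by Abraham and Shelah [AS] is a forerunner of our amalgamation argument. For $\omega_1$-separable groups, a classification by games under PFA was given by Eklof, Foreman and Shelah [EFS].

## 2. Basic definitions

All vocabularies consist of unary and binary relation symbols. A *tree* is a partial order in which the predecessors of each element are well-ordered. A linear order or a tree is *coloured* if it carries unary predicates.

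**2.1 Definition.** Let $\alpha$ be an ordinal. The game $G_\alpha(M,M')$ has one move for each $\beta<\alpha$. At each move $\forall$ chooses an element of one of the two structures and $\exists$ chooses an element of the other. Player $\exists$ wins if the chosen pairs form a partial isomorphism. We write $M\equiv_\alpha M'$ if she has a winning strategy.

If $\forall$ may choose countably many elements at each move, we write $M\equiv^{\omega_1}_\alpha M'$. This implies $M\equiv_\alpha M'$. In [HS] the relation $\equiv_\alpha$ is written $\equiv^2_\alpha$.

**2.2 Definition.** For distinct $x,y\in M$, let $r(x,y)$ be the set of the formulas $R(u,v)$ and $R(v,u)$, $R$ binary, which are true of $(x,y)$. Let $A\subseteq M$.

(i) Two elements $x,y\in M-A$ are in the same *$A$-cell* if $r(x,a)=r(y,a)$ for all $a\in A$.

(ii) $M$ is *laminar over $A$* if for any two distinct $A$-cells $I$ and $J$, the value $r(x,y)$ is the same for all $x\in I$ and $y\in J$.

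(iii) $M$ is *laminar* if it is laminar over cub many countable sets $A$.

**2.3 Example.** (i) A coloured linear order is laminar over every set, since its cells are convex.

(ii) Assume that the binary relations of $M$ are equivalence relations and form a chain under inclusion. Then $M$ is laminar over every $A$. To see this, let $x\in I$ and $y\in J$, where $I\neq J$. By symmetry we may assume that $xEa$ and $\neg\, yEa$ for some $E$ and some $a\in A$. If $E'\subseteq E$, then $xE'y$ fails. If $E\subseteq E'$, then $xE'y$ iff $aE'y$, and this depends only on $J$.

Example (ii) covers ultrametric spaces and the models of the canonical unsuperstable theory.

The proper forcing axiom PFA says that for every proper forcing and any $\aleph_1$ dense sets in it, some filter meets all of them. It is consistent relative to a supercompact cardinal. We use the following two consequences.

**2.4 Theorem.** ([Ba]) *Assume PFA.*

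(i) $2^\omega>\aleph_1$.

(ii) *For every tree $t$ of height $\omega_1$ and power $\aleph_1$ there is $c:t\to\omega$ such that for each $u\in t$ the set $\{v\ge u\mid c(v)=c(u)\}$ is a chain.*

## 3. On nonstructure for games shorter than $\omega^2$

In this chapter we work in ZFC. We iterate the classical construction of $\omega_1$-like orders which differ at limit points (see [NS]).

**3.1 Theorem.** *For every $n$ with $0<n<\omega$ there are linear orders $A_n$ and $B_n$ of power $\aleph_1$, with finitely many colours, such that $A_n\not\cong B_n$ and $A_n\equiv^{\omega_1}_{\omega\cdot n}B_n$.*

**Proof.** Let $A_0$ and $B_0$ be single points of different colours. Assume that $A_n$ and $B_n$ are defined. Form $P_0$ from $A_n$, and $P_1$ from $B_n$, by adding a first point and a last point, marked with two new colours. Let $D$ be a sum of copies of $P_0$ and $P_1$ over the rationals, in which both kinds of summand occur densely. Put
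$$A_{n+1}=D+\sum_{\beta<\omega_1}(P_0+D),\qquad B_{n+1}=D+\sum_{\beta<\omega_1}(P_1+D).$$

An isomorphism from $A_{n+1}$ onto $B_{n+1}$ must respect the marked copies of $P_0$ and $P_1$. For some limit $\delta$ it maps the part before the $\delta$-th displayed summand onto the part before the $\delta$-th displayed summand. So it maps $P_0$ onto $P_1$, which contradicts $A_n\not\cong B_n$.

We show by induction on $j\le n+1$ that $A_{n+1}\equiv^{\omega_1}_{\omega\cdot j}B_{n+1}$. The case $j=0$ is trivial, so let $j>0$. Call an irrational cut in one of the displayed copies of $D$ a *gap*. The interval before a gap, and the interval between two gaps, are isomorphic to $D$.

During the first $\omega$ moves $\exists$ can therefore maintain an isomorphism between initial segments which end at gaps. At each move she extends it past the elements chosen by $\forall$, and past at least one more displayed summand on each side. After $\omega$ moves the remaining parts are isomorphic to $P_0+A_{n+1}$ and $P_1+B_{n+1}$. By the two induction hypotheses she has strategies of length $\omega\cdot(j-1)$ for $(P_0,P_1)$ and for $(A_{n+1},B_{n+1})$. She plays them side by side, and on the initial part she follows the isomorphism already built. $\square$

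## 4. On structure of linear orders and trees

In this chapter we prove the following theorem. By Example 2.3 it implies Theorem 1.1.

**4.1 Theorem.** (PFA) *Let $M$ and $M'$ be structures of power $\aleph_1$ such that either*

(L) *both are laminar, or*

(T) *both are coloured trees.*

*If $M\equiv_{\omega^2+1}M'$, then $M\cong M'$.*

We prove it in a sequence of lemmas. We may assume that both structures have universe $\omega_1$. Primed letters denote elements and subsets of $M'$.

In case (L), let $r$ be as in Definition 2.2. Let $C\subseteq\omega_1$ be a cub set, with $0\in C$, such that both structures are laminar over every $\delta\in C$. In case (T), let $C=\omega_1$, and *redefine* $r(x,a)$ to be the truth value of "$a$ is below $x$ in the tree". In both cases partial isomorphisms preserve $r$, and cells are defined from $r$ as in Definition 2.2 (i).

If $I$ is a $\delta$-cell and $a\in\delta$, we write $r(I,a)$ for the common value of $r(x,a)$, $x\in I$. If $\gamma<\delta$, then each $\delta$-cell is contained in a unique $\gamma$-cell. So the pairs $(\delta,I)$, where $\delta\in C$ and $I$ is a $\delta$-cell of $M$, form a tree of height $\omega_1$ and power $\aleph_1$. We fix a function $c$ for this tree as in Theorem 2.4 (ii).

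By a *branch* we mean a decreasing sequence $b=(I_\delta)_{\delta\in C}$, where $I_\delta$ is a $\delta$-cell of $M$. We say that $b$ *passes through* the $\delta$-cell $I_\delta$. For $a\in M$ we put $r(b,a)=r(I_\delta,a)$, for any $\delta\in C$ with $a\in\delta$.

Fix a winning strategy $\sigma$ of $\exists$ in $G_{\omega^2+1}(M,M')$. A *position* is a partial play of length $<\omega^2$ in which $\exists$ has followed $\sigma$. We treat a position also as the partial isomorphism which it determines. A *continuation* of $q$ is a position which has $q$ as an initial segment, possibly $q$ itself.

Let $\theta$ be a large regular cardinal. A *suitable model* is a countable $N\prec H(\theta)$ which contains $M,M',C,c$ and $\sigma$. We write $\delta_N=N\cap\omega_1$. Then $\delta_N\in C$, and every position in $N$ has its domain and range included in $\delta_N$.

**4.2 Definition.** Let $q$ be a position and $\delta\in C$. Let $I$ and $I'$ be $\delta$-cells of $M$ and $M'$.

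(i) $q$ *matches $(I,I')$ at $\delta$* if $q$ maps $\delta$ onto $\delta$, and $r(I,a)=r(I',q(a))$ for all $a\in\delta$.

(ii) Let $N$ be suitable, $\delta=\delta_N$ and $q\in N$. Then $q$ *secures $(I,I')$ in $N$* if
$$r(I,a)=r(I',a')$$
for every pair $(a,a')$ of every continuation of $q$ which belongs to $N$.

(iii) $q$ *fixes* a branch $b$ if there is a function $q^b$ on $M'$ such that $r(b,a)=q^b(a')$ for every pair $(a,a')$ of every continuation of $q$.

Every element of $M'$ is in the range of some continuation, so the function $q^b$ is unique. If $q$ fixes $b$, then every continuation of $q$ fixes $b$, with the same function. If $q$ matches $(I,I')$ at $\delta$, then so does every continuation, and for each of its pairs $(x,x')$ we have $x\in I$ iff $x'\in I'$.

**4.3 Lemma.** *Let $N$ be suitable, $\delta=\delta_N$, and let $q\in N$ be a position.*

(i) *There is a continuation $q^*$ of $q$ which maps $\delta$ onto $\delta$, and each of whose pairs occurs in a continuation of $q$ belonging to $N$. It matches at $\delta$ every pair of cells which $q$ secures in $N$. If $N\in N_1$ and $N_1$ is suitable, then $q^*$ can be chosen in $N_1$.*

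(ii) *If $q$ secures $(I,I')$ and $(J,J')$ in $N$, then $I=J$ iff $I'=J'$. If $q$ secures $(I,I')$ in $N$ and matches $(J,J')$ at some $\gamma<\delta$, then $I\subseteq J$ iff $I'\subseteq J'$.*

(iii) *Assume that $q$ secures $(I,I')$ in $N$. Then so does every continuation of $q$ in $N$. If $N^-\in N$ is suitable and $q\in N^-$, then $q$ secures in $N^-$ the pair of $\delta_{N^-}$-cells which contain $I$ and $I'$.*

(iv) *Let $b\in N$ be a branch through the $\delta$-cell $I$. Then $q$ secures $(I,I')$ in $N$ iff $q$ fixes $b$ and $q^b(a')=r(I',a')$ for all $a'\in\delta$.*

**Proof.** (i) In the next $\omega$ moves let $\forall$ play all elements of $\delta$ in both structures. Each finite part of this continuation is in $N$, so all answers of $\exists$ are in $\delta$. The second sentence follows from the definitions, and the third by elementarity. We call such a $q^*$ an *$N$-closure* of $q$.

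(ii) An $N$-closure of $q$ matches all the pairs in question, and a $\delta$-cell is determined by the values of $r$ on $\delta$.

(iii) is immediate.

(iv) For $a\in\delta$ we have $r(b,a)=r(I,a)$. This gives the implication from right to left. Assume that $q$ secures $(I,I')$ in $N$. Then no two continuations of $q$ in $N$ contain pairs $(a_1,a')$ and $(a_2,a')$ with $r(b,a_1)\neq r(b,a_2)$. Since $q,b\in N$, by elementarity there are no such continuations at all. So $q$ fixes $b$, and $q^b$ has the stated values. $\square$

The next lemma uses $2^\omega>\aleph_1$. It is the only place where the last move of the game is needed.

**4.4 Lemma.** *Let $N$ be suitable and let $q\in N$ be a position. For every $\delta_N$-cell $I$ of $M$ there are a continuation $q_1\in N$ of $q$ and a $\delta_N$-cell $I'$ of $M'$ such that $q_1$ secures $(I,I')$ in $N$. The same holds with the roles of $M$ and $M'$ exchanged.*

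**Proof.** Fix $x\in I$. Say that two positions in $N$ *disagree at $a'$* if they contain pairs $(a_1,a')$ and $(a_2,a')$, respectively, with $r(x,a_1)\neq r(x,a_2)$.

Assume that every continuation of $q$ in $N$ has two continuations in $N$ which disagree somewhere. Then we can choose positions $q_s\in N$ and elements $a'_s$, for $s\in{}^{<\omega}2$, as follows. We start with $q_\emptyset=q$, and $q_{s0}$ and $q_{s1}$ are continuations of $q_s$ which disagree at $a'_s$.

For $h\in{}^\omega2$, the union of the positions $q_{h\restriction n}$ is a play of length at most $\omega^2$ in which $\exists$ has followed $\sigma$. So one more move is available. Let $\forall$ play $x$, and let $x'_h$ be the answer given by $\sigma$. If $h_1$ and $h_2$ split at $s$, then
$$r(x'_{h_1},a'_s)\neq r(x'_{h_2},a'_s).$$
Hence $M'$ has at least $2^\omega$ elements, which contradicts Theorem 2.4 (i).

So $q$ has a continuation $q_1\in N$, no two of whose continuations in $N$ disagree. Let $q^*$ be an $N$-closure of $q_1$, and continue $q^*$ by letting $\forall$ play $x$. The answer $x'$ is not in $\delta_N$. Let $I'$ be its $\delta_N$-cell.

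Let $(a,a')$ be a pair of a continuation of $q_1$ in $N$. The position $q^*$ contains a pair $(a_1,a')$, and this pair also occurs in a continuation of $q_1$ in $N$. Thus
$$r(I,a)=r(x,a)=r(x,a_1)=r(x',a')=r(I',a').$$
So $q_1$ secures $(I,I')$ in $N$. The other case is symmetric. $\square$

We can now define the forcing. A condition attaches positions to finitely many pairs of cells. These positions need not belong to a single play, and this is what keeps their lengths below $\omega^2$.

**4.5 Definition.** A *condition* $p$ consists of a finite chain $N_1\in\dots\in N_n$ of suitable models, $n\ge0$, and finite sets $X_0,\dots,X_n$ of triples $(I,I',q)$. Writing $\delta_0=0$ and $\delta_j=\delta_{N_j}$, we require the following.

(a) If $(I,I',q)\in X_j$, then $I$ and $I'$ are $\delta_j$-cells of $M$ and $M'$, and $q$ is a position which matches $(I,I')$ at $\delta_j$. If $j<n$, then $q\in N_{j+1}$.

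(b) $X_0$ has exactly one member, and distinct members of $X_j$ have distinct first cells.

(c) If $j>0$ and $(I,I',q)\in X_j$, then there is $(J,J',q_1)\in X_{j-1}$ such that $I\subseteq J$ and $q_1$ secures $(I,I')$ in $N_j$.

(d) If $j>0$, $(I,I',q)\in X_j$, and a branch $b\in N_j$ passes through the $\delta_j$-cell $I$, then $q$ fixes $b$ and $q^b\in N_j$.

The members of $X_j$ are the triples *at $\delta_j$*. The triple $(J,J',q_1)$ in (c) is unique, and we call it the *parent* of $(I,I',q)$. By Lemma 4.3 (ii), also $I'\subseteq J'$.

We put $p_2\le p_1$ if every model of $p_1$ is a model of $p_2$, and for each triple $(I,I',q)$ of $p_1$ at $\delta$ there is a triple $(I,I',q_2)$ of $p_2$ at $\delta$ such that $q_2$ is a continuation of $q$. Let $P$ be the resulting forcing.

A pair $(x,x')$ *comes from* a triple $(I,I',q)$ if it is a pair of $q$ and $x\in I$. Let $F_p$ be the set of pairs which come from triples of $p$. If $p_2\le p_1$, then $F_{p_1}\subseteq F_{p_2}$.

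Notice that we do not require $I\in N_{j+1}$ in (a). Notice also that $P$ is not empty, since we may take $n=0$ and the triple $(M,M',\emptyset)$.

For case (T) we need a description of the tree order between cells. In the next two lemmas, $<$ between elements denotes the tree order. For $x\notin\delta$ let $B(x)=\{a\in\delta\mid a<x\}$. This set depends only on the $\delta$-cell $K$ of $x$, and we write it also as $B(K)$. Say that $x$ is *$\delta$-low* if $x<a$ for some $a\in\delta$.

**4.6 Lemma.** *Assume (T), and let $\delta=\delta_N$ for a suitable $N$. The following hold in both $M$ and $M'$.*

(i) *If $x\notin\delta$ and $a\in\delta$, then $x<a$ iff $x$ is $\delta$-low and $a$ is above every element of $B(x)$.*

(ii) *If $x$ and $z$ are in distinct $\delta$-cells, then $x<z$ iff $x$ is $\delta$-low and $B(x)\subseteq B(z)$.*

**Proof.** (i) The implication from left to right is clear. Assume that $x$ is $\delta$-low, and choose $e\in\delta$ minimal in the tree order such that $x<e$. The predecessors of $e$ in $\delta$ are exactly the elements of $B(x)$. If $a$ is above all of them, then by elementarity $a$ is above all predecessors of $e$. So $x<a$.

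(ii) Both sides imply $B(x)\subseteq B(z)$. The cells are distinct, so under either assumption we can choose $a\in B(z)-B(x)$. If $x<z$, then $x$ and $a$ are comparable. So $x<a$, and $x$ is $\delta$-low. Conversely, $a$ is above every element of $B(x)$. So if $x$ is $\delta$-low, then $x<a<z$ by (i). $\square$

**4.7 Lemma.** *For every $p\in P$, $F_p$ is a partial isomorphism.*

**Proof.** Say that a pair *lies over* a triple $\tau$ if it comes from $\tau$ or from a descendant of $\tau$. If $(z,z')$ lies over $(K,K',q_K)$, then $z\in K$ and $z'\in K'$.

Let $\tau=(K,K',q_K)\in X_j$, where $j>0$. Let $q$ be the position of its parent, and let $(z,z')$ lie over $\tau$. We claim:

($\alpha$) $q\cup\{(z,z')\}$ is a partial isomorphism;

($\beta$) in case (T), $z$ is $\delta_j$-low iff $z'$ is $\delta_j$-low.

The pair $(z,z')$ preserves the unary predicates and the formulas $R(u,u)$, since it belongs to some position. The domain and range of $q$ are included in $\delta_j$, while $z,z'\notin\delta_j$. So in case (L), ($\alpha$) holds because $q$ secures $(K,K')$ in $N_j$.

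In case (T) we use downward induction on $j$. First, $q_K\cup\{(z,z')\}$ is a partial isomorphism. This is trivial if $(z,z')$ comes from $\tau$, and otherwise it is ($\alpha$) for a child of $\tau$. Since $q_K$ maps $\delta_j$ onto $\delta_j$, ($\beta$) follows.

Now let $(a,a')$ be a pair of $q$. Since $q$ secures $(K,K')$, we have $a<z$ iff $a'<z'$. Any element of $B(K)$ or $B(K')$ can be played in a continuation of $q$ in $N_j$, and the answer lies in the other set. Hence $a$ is above all of $B(K)$ iff $a'$ is above all of $B(K')$. By ($\beta$) and Lemma 4.6 (i), $z<a$ iff $z'<a'$. This proves the claim.

Since the vocabulary is at most binary, it is enough to check two pairs $(z_1,z_1')$ and $(z_2,z_2')$ of $F_p$. If they come from the same triple, there is nothing to prove. If one comes from a proper ancestor of the triple of the other, we use ($\alpha$).

In the remaining case they lie over distinct triples in some $X_j$, with cells $(K_1,K_1')$ and $(K_2,K_2')$, which have a common parent. Let $q^*$ be an $N_j$-closure of the position of this parent. It matches both pairs of cells at $\delta_j$. Also $K_1\neq K_2$, and so $K_1'\neq K_2'$.

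In case (L), continue $q^*$ by playing $z_1$ and $z_2$. The answers lie in $K_1'$ and $K_2'$. Since $M'$ is laminar over $\delta_j$, we get $r(z_1,z_2)=r(z_1',z_2')$. In case (T), $q^*$ maps $B(K_i)$ onto $B(K_i')$ for $i=1,2$, and we apply ($\beta$) and Lemma 4.6 (ii). $\square$

**4.8 Lemma.** *For every $x\in M$, the set of $p$ with $x\in \mathrm{dom}(F_p)$ is dense in $P$. For every $x'\in M'$, the set of $p$ with $x'\in\mathrm{rng}(F_p)$ is dense in $P$.*

**Proof.** The position of a triple in $X_j$ may always be replaced by a continuation, provided that the continuation is in $N_{j+1}$ when $j<n$. This preserves (a)–(d).

Let $p$ and $x\in M$ be given. Starting with $j=0$, assume that we have a triple $(J,J',q)\in X_j$ with $x\in J$. If $j=n$ or $x\in\delta_{j+1}$, we continue $q$ by playing $x$, and we are done.

Otherwise let $I$ be the $\delta_{j+1}$-cell of $x$. If $I$ is the first cell of a triple in $X_{j+1}$, we pass to that triple. If not, we use Lemma 4.4 to replace $q$ by a continuation $q_1\in N_{j+1}$ which secures some $(I,I')$ in $N_{j+1}$. Let $q^*$ be an $N_{j+1}$-closure of $q_1$, chosen in $N_{j+2}$ if $j+1<n$. We add $(I,I',q^*)$ to $X_{j+1}$ and pass to this triple.

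The new triple satisfies (d). Indeed, if a branch $b\in N_{j+1}$ passes through $I$, then $q_1$ fixes $b$ by Lemma 4.3 (iv), and $(q^*)^b=q_1^b\in N_{j+1}$. After at most $n+1$ steps we are done.

For $x'\in M'$ we argue in the same way with the second cells. When we add $(I,I',q^*)$, we have $I\subseteq J$ by Lemma 4.3 (ii). The set $X_{j+1}$ cannot already contain a triple $(I,K',q_2)$. If it did, then $q_1$ would secure both $(I,K')$ and $(I,I')$, so $K'=I'$. But we add a triple only when $I'$ is not yet a second cell in $X_{j+1}$. $\square$

**4.9 Lemma.** *$P$ is proper.*

**Proof.** Let $\chi$ be a large regular cardinal, and let $N^*\prec H(\chi)$ be countable and contain $P,\theta,M,M',C,c$ and $\sigma$. Then $N=N^*\cap H(\theta)$ is suitable. Put $\delta=\delta_N$.

Let $p_0\in P\cap N^*$. Add $N$ on top of $p_0$, with no triples at $\delta$. The result is a condition $p_1\le p_0$, and we show that it is $(N^*,P)$-generic. Let $D\in N^*$ be open and dense, and let $p\le p_1$. We must find a member of $D\cap N^*$ which is compatible with $p$. We may assume that $p\in D$.

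Let $p$ consist of $N_1,\dots,N_n$ and $X_0,\dots,X_n$, where $N=N_k$. Write
$$X_k=\{(I_i,I_i',q_i)\mid i<m\}.$$
Choose $\gamma\in C\cap\delta$ so large that the $\gamma$-cells $I_i^\gamma\supseteq I_i$ are pairwise distinct. Let $\mathcal B$ be the set of branches in $N$ which pass through one of the $\delta$-cells $I_i$. Two distinct branches in $N$ split below $\delta$, so $\mathcal B$ is finite.

*Step 1: a copy of $p$ in $N$.* We choose $p^-\in D\cap N^*$, with models $N_1,\dots,N_{k-1},N_k^-,\dots,N_n^-$ and sets $X_0^-,\dots,X_n^-$, so that the following hold. Here $\delta_l^-=\delta_{N_l^-}$.

(1) $X_j\cap N\subseteq X_j^-$ for $j<k$.

(2) The ordinal $\gamma$, the members of $\mathcal B$, and the positions of all triples in $X_{k-1}$ belong to $N_k^-$.

(3) $X_k^-$ consists of $m$ triples, with first cells $J_0,\dots,J_{m-1}$, and $c(\delta_k^-,J_i)=c(\delta,I_i)$.

(4) Whenever $I_j^\gamma\in N$, we have $J_i\subseteq I_j^\gamma$ iff $i=j$.

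These requirements have finitely many parameters, all in $N^*$, and $p$ itself satisfies them. So $p^-$ exists by elementarity. Notice that $p^-\in N$. We put $N_{n+1}^-=N$.

We record two consequences.

(A) *For $j<k$, distinct members of $X_j\cup X_j^-$ have distinct first cells.*

Assume that $(I,I',q)\in X_j$, and that $I$ is also the first cell of a triple in $X_j^-$. Then $I\in N$. Also $q\in N$, and $I'$ is definable from $I$, $q$ and $\delta_j$. So $(I,I',q)\in N$. By (1) it belongs to $X_j^-$, and the two triples are equal.

(B) *If $k\le l\le n$ and the first cell of a triple in $X_l^-$ contains $I_i$, then some $b\in\mathcal B$ passes through $I_i$.*

By passing to an ancestor, we find $i'$ with $I_i\subseteq J_{i'}$. Then $I_i^\gamma$ is the $\gamma$-cell which contains $J_{i'}$, so it is in $N$. By (4), $i'=i$. Let $u=(\delta_k^-,J_i)$. The set $\{v\ge u\mid c(v)=c(u)\}$ is a chain and belongs to $N$. By (3) it contains $(\delta,I_i)$, which is not in $N$. So the chain is uncountable, and it determines a branch in $N$ through $I_i$.

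*Step 2: new parents for the triples in $X_k$.* Fix $i<m$. By induction on $l$, $k-1\le l\le n$, we choose a triple $\tau_l^i$ at $\delta_l^-$, where $\delta_{k-1}^-=\delta_{k-1}$. We require:

(i) its first cell contains $I_i$;

(ii) its position belongs to $N_{l+1}^-$ and secures $(I_i,I_i')$ in $N$;

(iii) if the first cell of a triple in $X_l^-$ contains $I_i$, then $\tau_l^i$ is that triple.

Let $\tau_{k-1}^i$ be the parent of $(I_i,I_i',q_i)$ in $p$. It is as required by (2) and (A). Now let $l\ge k$, and let $q\in N_l^-$ be the position of $\tau_{l-1}^i$. There are two cases.

*Case 1.* No triple in $X_l^-$ has a first cell which contains $I_i$.

Let $K$ and $K'$ be the $\delta_l^-$-cells which contain $I_i$ and $I_i'$. By Lemma 4.3 (iii), $q$ secures $(K,K')$ in $N_l^-$. Let $q^*\in N_{l+1}^-$ be an $N_l^-$-closure of $q$, and put $\tau_l^i=(K,K',q^*)$. Since $q^*$ is a continuation of $q$ in $N$, it secures $(I_i,I_i')$ in $N$.

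This new triple satisfies Definition 4.5 (a). It satisfies (c), with parent $\tau_{l-1}^i$. It satisfies (d) by Lemma 4.3 (iv) applied to $q$ and $N_l^-$, as in the proof of Lemma 4.8.

*Case 2.* There is $(K,K',q_K)\in X_l^-$ with $I_i\subseteq K$.

We let $\tau_l^i$ be this triple. We have to show that $q_K$ secures $(I_i,I_i')$ in $N$. By (B) and (2), there is a branch $b\in N_l^-$ through $I_i$. It passes also through $K$. Since $q$ secures $(I_i,I_i')$ in $N$, Lemma 4.3 (iv) shows that $q$ fixes $b$ and
$$q^b(a')=r(I_i',a')\quad\text{for all }a'\in\delta.\tag{$*$}$$
Moreover $q^b\in N_l^-$, because $q,b\in N_l^-$.

The parent of $(K,K',q_K)$ in $p^-$ has a first cell which contains $I_i$. By (iii) this parent is $\tau_{l-1}^i$. So $q$ secures $(K,K')$ in $N_l^-$, and therefore $q^b(a')=r(K',a')$ for all $a'\in\delta_l^-$.

By Definition 4.5 (d) for $p^-$, the position $q_K$ fixes $b$ and $q_K^b\in N_l^-$. Since $q_K$ matches $(K,K')$ at $\delta_l^-$, also $q_K^b(a')=r(K',a')$ for all $a'\in\delta_l^-$.

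Thus $q^b$ and $q_K^b$ are two functions on $\omega_1$ which belong to $N_l^-$ and agree on $\omega_1\cap N_l^-$. By elementarity they are equal. Now $(*)$ and Lemma 4.3 (iv) show that $q_K$ secures $(I_i,I_i')$ in $N$.

*Step 3: the common extension.* Let $s$ have the chain of models
$$N_1\in\dots\in N_{k-1}\in N_k^-\in\dots\in N_n^-\in N_k\in\dots\in N_n.$$
Its triples are the following:

- at $\delta_j$, $j<k$, the members of $X_j\cup X_j^-$;
- at $\delta_l^-$, $k\le l\le n$, the members of $X_l^-\cup\{\tau_l^i\mid i<m\}$;
- at $\delta_l$, $k\le l\le n$, the members of $X_l$.

We check Definition 4.5. Requirement (a) holds by (2), by (ii), and because $p^-\in N$.

Requirement (b) holds at $\delta_j$, $j<k$, by (A). At $\delta_l^-$, a triple added in Case 1 has a first cell which does not occur in $X_l^-$. Triples added for different $i$ have different first cells, because $\gamma<\delta_l^-$.

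For (c), the triple $(I_i,I_i',q_i)$ has the parent $\tau_n^i$, by (i) and (ii). The triples added in Case 1 have the parents given there. All other triples keep their parents from $p$ or $p^-$.

Requirement (d) concerns only a triple and its own model. So it is inherited from $p$ and $p^-$, or it was checked in Case 1.

Hence $s$ is a condition, and it extends both $p$ and $p^-$. $\square$

**Proof of Theorem 4.1.** By Lemma 4.9 and PFA, there is a filter $G\subseteq P$ which meets the $\aleph_1$ dense sets of Lemma 4.8. Let $F=\bigcup_{p\in G}F_p$. Any finitely many pairs of $F$ belong to a single $F_p$. So $F$ is a partial isomorphism by Lemma 4.7. Its domain is $M$ and its range is $M'$. $\square$

**4.10 Conclusion.** (i) *Assume PFA. Two coloured linear orders, or two coloured trees, of power $\aleph_1$ are isomorphic as soon as $\exists$ wins the game of length $\omega^2+1$ on them. For coloured linear orders no length below $\omega^2$ has this property.*

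(ii) *If PFA is consistent, then the following statement is independent of ZFC: there are nonisomorphic dense linear orders $M$ and $M'$ of power $\aleph_1$ such that $M\equiv_{\omega^2+1}M'$.*

**Proof.** Part (i) follows from Theorems 4.1 and 3.1. The statement in (ii) fails under PFA by (i). It holds under CH by the theorem of [HT] quoted in the introduction, applied to the theory of dense linear orders. $\square$

**4.11 Remark.** Some restriction on the structures is necessary in Theorem 4.1. By [Sh2], there are in ZFC nonisomorphic structures of power $\aleph_1$ which are $\equiv_\alpha$-equivalent for every $\alpha<\omega_1$. Together with Theorem 4.1, this shows that under PFA the structures of power $\aleph_1$ cannot be coded into linear orders or trees of power $\aleph_1$ so that both nonisomorphism and these equivalences are preserved.

We have not decided whether the length $\omega^2$ already suffices under PFA, or whether PFA can be weakened to the failure of CH.
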